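\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Ov}{Over}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coht}{coht}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tG}{\widetilde G}
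\newcommand{\tL}{\widetilde L}
\newcommand{\tA}{\widetilde A}
\newcommand{\tC}{\widetilde C}
\newcommand{\nl}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Self-dual lattices of transfer systems]{The finite groups whose lattice of \\ transfer systems is self-dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchere, Ormsby, Osorno, Qin, and Waugh showed that the lattice of $G$-transfer systems is self-dual when $G$ is a finite Abelian group. We determine all finite groups with this property. They are the coprime direct products of Abelian groups, non-Abelian groups of order $pq$, and members of one explicit family of non-Abelian $p$-groups. We also find all pairs of finite groups whose lattices of transfer systems are dual to each other.
\end{abstract}

\maketitle

\section{Introduction}

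The $N_\infty$ operads of A.~Blumberg and M.~Hill \cite{BH} describe the systems of norm maps that a commutative equivariant ring spectrum can carry. For a finite group $G$, their homotopy category is equivalent to a finite lattice $\Tr(G)$; see \cite{Rubin,BBR} and the account in \cite[\S3]{FOOQW}. An element of $\Tr(G)$, called a \emph{$G$-transfer system}, is a partial order $\cR$ on the subgroup lattice $\Sub(G)$ which refines inclusion, is invariant under conjugation, and has the property that $A\,\cR\,B$ and $M\le B$ imply $(A\cap M)\,\cR\,M$.

S.~Balchin, D.~Bearup, C.~Pech, and C.~Roitzheim \cite{BBPR} found an order-reversing involution of $\Tr(G)$ for $G$ cyclic of squarefree order. E.~Franchere, K.~Ormsby, A.~Osorno, W.~Qin, and R.~Waugh \cite{FOOQW} identified transfer systems on a finite lattice $\cP$ with weak factorization systems. They deduced that a duality $\nabla$ of $\cP$ induces a duality
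\begin{equation}\label{eq:phi}
\phi(\cR)=(({}^\boxslash\cR)^\op)^\nabla
\end{equation}
of $\Tr(\cP)$, and hence that $\Tr(G)$ is self-dual for Abelian $G$. The underlying isomorphism $\Tr(\cP^\op)\cong\Tr(\cP)^\op$ has been extended to lattices with a group action by Balchin and B.~Spitz \cite{BS}, and to finite posets by A.~Fargo, C.~Hazel, and D.~Platt \cite{FHP}. In the converse direction, Y.~Luo and B.~Rognerud \cite{LR} proved that $\Tr(\cP)$ determines the lattice $\cP$. This decides when $\Tr(G)$ is self-dual if all subgroups of $G$ are normal.

In this paper we decide it for every finite group. For a prime $p$ and integers $1\le n<e$, with $n\ge2$ if $p=2$, put
\[
M(p,e,n)=\gen{a,b\mid a^{p^e}=b^{p^e}=1,\ bab^{-1}=a^{1+p^n}}.
\]
Call a nontrivial finite group \emph{basic} if it is
\begin{itemize}
\item an Abelian group of prime power order,
\item a non-Abelian group whose order is a product of two primes, or
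\item $M(p,e,n)\times E$, where $E$ is Abelian of exponent dividing $p^n$.
\end{itemize}

\begin{thm}\label{thm:main}
The following are equivalent for a finite group $G$.
\begin{enumerate}
\item The lattice $\Tr(G)$ is self-dual.
\item There is a finite group $\tG$ with $\Tr(\tG)\cong\Tr(G)^\op$.
\item The group $G$ is a direct product of basic groups of pairwise coprime orders.
\item There is an order-reversing involution $\nabla$ of $\Sub(G)$ which normalizes the group of permutations of $\Sub(G)$ induced by conjugation.
\end{enumerate}
When they hold, \eqref{eq:phi} defines an order-reversing involution of $\Tr(G)$.
\end{thm}

We can also list the groups $\tG$ that occur in (2).

\begin{thm}\label{thm:pairs}
Let $G=G_1\times\dots\times G_k$ with the $G_i$ basic of pairwise coprime orders. A finite group $\tG$ satisfies $\Tr(\tG)\cong\Tr(G)^\op$ if and only if $\tG=\tG_1\times\dots\times\tG_k$ with factors of pairwise coprime orders such that, for each $i$, the groups $G_i$ and $\tG_i$ are isomorphic, or are cyclic of prime power orders with the same composition length, or are both non-Abelian of order a product of two primes.
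\end{thm}

The smallest non-Abelian group in Theorem \ref{thm:main} is $S_3$, whose nine transfer systems appear in \cite{Rubin}. The smallest non-Abelian $p$-groups are $M(2,3,2)$ and $M(3,2,1)$, of orders $64$ and $81$. Self-duality of $\Sub(G)$ turns out to be necessary for that of $\Tr(G)$, but it is not sufficient. For instance, the non-Abelian group of order $27$ and exponent $9$ has the same subgroup lattice as $C_9\times C_3$, and it is not on our list.

Nearly all of the work is in the implication (2)$\Rightarrow$(3). The finite groups whose \emph{subgroup} lattice is dual to another subgroup lattice were classified by M.~Suzuki and G.~Zacher (see \cite[\S8.2]{Schmidt}). We cannot appeal to their theorem, because $\Tr(G)$ does not determine $\Sub(G)$: all non-Abelian groups of order $pq$ have isomorphic lattices of transfer systems. We instead recover from $\Tr(G)$ the poset of conjugacy classes of subgroups, along with some information about normalizers, and argue from there. The proof uses the Feit--Thompson theorem, but not the classification of finite simple groups.

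\subsection*{Organization}
Section \ref{sec:groups} collects the group theory we need. Section \ref{sec:lifting} translates an anti-isomorphism between lattices of transfer systems into statements about subgroups. Section \ref{sec:structure} shows in turn that the groups involved are supersolvable, that they split into coprime factors, and that the factors are basic. Section \ref{sec:duality} constructs the dualities and proves both theorems.

\subsection*{Notation}
All groups are finite. We write $H^g=g^{-1}Hg$ and $[x,y]=x^{-1}y^{-1}xy$.
\begin{itemize}
\item $\Fr(G)$ --- the poset of conjugacy classes of subgroups, ordered by subconjugacy.
\item $\Ov(K)$ --- the lattice of subgroups of the ambient group that contain $K$.
\item $\hgt H$ and $\coht H$ --- the greatest length of a chain in $\Sub(H)$ and in $\Ov(H)$.
\item $\cP/X$ --- the poset of orbits of a group $X$ acting on a finite poset $\cP$.
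\item $L[m]$ --- the $m$-torsion subgroup of an Abelian group $L$.
\item ${}^\boxslash\cR$ and $\cR^\boxslash$ --- the inclusions with the left, respectively right, lifting property against $\cR$.
\end{itemize}

\section{Preliminaries on finite groups}\label{sec:groups}

A \emph{minimal subgroup} is a subgroup of prime order. A \emph{cover} of a subgroup $K$ is a subgroup in which $K$ is maximal. A subgroup is \emph{meet-irreducible} if it has exactly one cover. It is \emph{join-irreducible} if it has exactly one maximal subgroup, that is, if it is nontrivial and cyclic of prime power order.

We use the following classical results; see \cite{Huppert}, \cite{FT}, and \cite[\S\S1.2, 2.3]{Schmidt}.

\begin{thm}\label{thm:classical}
Let $G$ be a finite group.
\begin{enumerate}
\item \textup{(Jordan)} $G$ is not the union of the conjugates of a proper subgroup.
\item \textup{(Frobenius, Feit--Thompson)} If every element of odd order that normalizes a $2$-subgroup also centralizes it, then $G$ has a normal $2$-complement, and so is solvable.
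\item \textup{(Huppert, Iwasawa)} $G$ is supersolvable if and only if all its maximal subgroups have prime index, if and only if all maximal chains in $\Sub(G)$ have the same length. In that case $G$ has a normal $q$-complement for the least prime $q$ dividing $|G|$.
\item \textup{(Ore)} $G$ is cyclic if and only if $\Sub(G)$ is distributive.
\item \textup{(Iwasawa)} Suppose that $G$ is a $p$-group and that no section of $G$ contains two noncommuting elements of order $p$. Then $\Sub(G)$ is modular and any two subgroups of $G$ permute. Moreover, either $G\cong Q_8\times C_2^k$, or $G=A\gen b$ with $A$ Abelian and normal and $bab^{-1}=a^{1+p^s}$ for all $a\in A$, where $s\ge1$, and $s\ge2$ if $p=2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:primitive}
We also need the structure of primitive solvable groups \cite[II.3]{Huppert}. Let $M$ be a maximal subgroup of a solvable group $G$, with core $C$, and let $V/C$ be a minimal normal subgroup of $G/C$. Then $MV=G$ and $M\cap V=C$, and all maximal subgroups with core $C$ are conjugate. If $|G:M|$ is prime and $M$ is not normal, then $G/C$ is a Frobenius group with kernel $V/C$ and cyclic complement $M/C$. In particular, distinct conjugates of $M$ then intersect in $C$.
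\end{rem}

The groups $A\gen b$ in Theorem \ref{thm:classical}(5) have a convenient linear model. It is a version of R.~Baer's crossed isomorphism with an Abelian group (\cite{Baer}; see also \cite[\S2.5]{Schmidt}). We include proofs because we must keep track of conjugation.

\begin{const}\label{const:L}
Let $L$ be an Abelian $p$-group of exponent $p^e$. Let $\lambda\colon L\to\Z/p^e$ be a homomorphism whose values are divisible by $p$, and by $4$ if $p=2$. Define
\[
v*w=v+(1+\lambda(v))w.
\]
Since $1+\lambda(v*w)=(1+\lambda(v))(1+\lambda(w))$, this is a group law on the set $L$, and we call the group $L_\lambda$. The inverse of $v$ is $v^{-1}=-(1+\lambda(v))^{-1}v$, and
\begin{equation}\label{eq:conj}
v*w*v^{-1}=(1+\lambda(v))w-\lambda(w)v.
\end{equation}
\end{const}

\begin{lemma}\label{lem:model}\leavevmode
\begin{enumerate}
\item The groups $L$ and $L_\lambda$ have the same subgroups.
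\item The permutations of $\Sub(L)$ induced by conjugation in $L_\lambda$ are those induced by the maps $w\mapsto w+\lambda(w)y$ for $y\in L$. A subgroup $U$ is normal if and only if $\lambda(U)L\subseteq U$.
\item Every group $A\gen b$ as in Theorem \ref{thm:classical}(5) is isomorphic to some $L_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\equiv1$ modulo $p$ (modulo $4$ if $p=2$), the integer $[k]_\rho=1+\rho+\dots+\rho^{k-1}$ has the same $p$-adic valuation as $k$. So $k\mapsto[k]_\rho$ permutes $\Z/p^e$. The $k$th power of $v$ in $L_\lambda$ is $[k]_{1+\lambda(v)}v$, and therefore $v$ generates the same cyclic subgroup in both groups. Now (1) follows from the definition of $*$ and the identity $v+w=v*((1+\lambda(v))^{-1}w)$.

Up to a unit scalar, \eqref{eq:conj} is the map $w\mapsto w+\lambda(w)v^{-1}$. This gives (2).

For (3), write $A$ additively, and put $\rho=1+p^s$, $p^m=|A\gen b:A|$, and $c=b^{p^m}\in A$. Since $c$ commutes with $A$ and with $b$, we have $p^{s+m}A=0$ and $p^sc=0$. Write $[p^m]_\rho=kp^m$ with $p\nmid k$, and set $L=(A\oplus\Z u)/\gen{p^mu-k^{-1}c}$. Then $A$ has index $p^m$ in $L$ and $p^{s+m}L=0$, so we may define $\lambda$ by $\lambda(A)=0$ and $\lambda(u)=p^s$. In $L_\lambda$ the subgroup $A$ keeps its group law, $u$ acts on it by $\rho$, and the $p^m$th power of $u$ is $c$. These data determine the cyclic extension $A\gen b$.
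\end{proof}

\begin{ex}\label{ex:split}
Suppose $L=\gen u\oplus A$ with $u$ of order $p^e$, $\lambda(u)=p^n$, and $\lambda(A)=0$. Then $L_\lambda=A\rtimes C_{p^e}$, with a generator acting by $1+p^n$. For $A=\Z/p^e\oplus E$ with $n<e$ and $p^nE=0$, this is $M(p,e,n)\times E$.
\end{ex}

\section{Transfer systems and the lifting relation}\label{sec:lifting}

In this section we replace $\Tr(G)$ by a relation on conjugacy classes of inclusions, and we determine which features of $G$ can be read from that relation.

\subsection{Arrows}

\begin{defn}
An \emph{arrow} $(A\to B)$ of $G$ is the conjugacy class of a pair of subgroups $A<B$. Its \emph{source} and \emph{target} are the classes of $A$ and $B$ in $\Fr(G)$. On the set $\Ar(G)$ of arrows we define
\begin{align*}
(A\to B)\preceq(C\to D)&\iff A\le C^x\text{ and }B\le D^x\text{ for some }x\in G,\\
(A\to B)\nl(C\to D)&\iff A\le C^x,\ B\le D^x,\text{ and }B\not\le C^x\text{ for some }x\in G.
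\end{align*}
\end{defn}

Thus $f\nl g$ means that some member of $f$ fails to have the left lifting property against some member of $g$. The relation $\nl$ is reflexive, and $\preceq$ is a partial order. In fact $\preceq$ is the transitive closure of $\nl$, because $A\le C$ and $B\le D$ give $(A\to B)\nl(A\to D)\nl(C\to D)$.

We regard a $G$-transfer system as a subset of $\Ar(G)$ by discarding identities. Let $j(f)$ be the least $G$-transfer system containing $f$, and let $m(f)=\{g: f\not\nl g\}$. The latter is the right lifting class of a conjugation-invariant set of inclusions, so it is a $G$-transfer system. By definition,
\begin{equation}\label{eq:context}
j(g)\not\subseteq m(f)\iff f\nl g.
\end{equation}
The next result is due to Balchin and Spitz \cite{BS}, extending \cite{LR}. We include a short proof.

\begin{prop}\label{prop:irr}
The maps $j$ and $m$ are bijections from $\Ar(G)$ onto the join-irreducible and the meet-irreducible elements of $\Tr(G)$, respectively. The $G$-transfer systems are the intersections of sets of the form $m(f)$.
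\end{prop}

\begin{proof}
Every $\cR\in\Tr(G)$ is a join of systems $j(f)$. It is also an intersection of systems $m(f)$, because ${}^\boxslash\cR$ is conjugation-invariant and $\cR=({}^\boxslash\cR)^\boxslash$ by \cite[Theorem 4.13]{FOOQW}. If $j(f)=j(g)$ or $m(f)=m(g)$, then \eqref{eq:context} gives $f\nl g\nl f$, so $f=g$. It remains to prove irreducibility.

The set $\{g:g\preceq f\}$ is a transfer system, so it contains $j(f)$. If $\cR\subsetneq j(f)$, then every $g\in\cR$ satisfies $g\prec f$, whence $\cR\subseteq j(f)\cap m(f)\subsetneq j(f)$. Thus $j(f)$ is join-irreducible.

Let $f=(A\to B)$ and $\cR\supsetneq m(f)$. Then $\cR$ contains some $(C\to D)$ with $A\le C$, $B\le D$, and $B\not\le C$. By restriction it contains $(B\cap C\to B)$. Either $A=B\cap C$, or $(A\to B\cap C)$ lies in $m(f)$ because $|B\cap C|<|B|$. In both cases $f\in\cR$. As $f\notin m(f)$, the system $m(f)$ is meet-irreducible.
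\end{proof}

\subsection{Reversals}

\begin{defn}
A \emph{reversal} from $G$ to $\tG$ is a bijection $\sigma\colon\Ar(G)\to\Ar(\tG)$ such that $f\nl g$ if and only if $\sigma g\nl\sigma f$.
\end{defn}

A reversal also reverses $\preceq$. Its inverse is again a reversal, so whatever we prove about $G$ holds for $\tG$ as well. Only the trivial group has no arrows, and we exclude it until Section \ref{sec:duality}.

\begin{prop}\label{prop:reversal}
If $\Tr(\tG)\cong\Tr(G)^\op$, then there is a reversal from $G$ to $\tG$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:irr}, an anti-isomorphism sends $j(f)$ to $m(\sigma f)$ and $m(f)$ to $j(\tau f)$ for some bijections $\sigma$ and $\tau$. By \eqref{eq:context}, $f\nl g$ if and only if $\sigma g\nl\tau f$. Taking $g=f$ shows that the permutation $\tau\sigma^{-1}$ of the finite poset $\Ar(\tG)$ moves each element weakly upward. It is therefore the identity.
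\end{proof}

\begin{lemma}\label{lem:long}
A reversal $\sigma$ sends $(1\to G)$ to $(1\to\tG)$.
\end{lemma}

\begin{proof}
The arrow $(1\to G)$ and any arrow $(C\to D)$ have the least upper bound $(C\to G)$, and $(C\to D)\nl(C\to G)$. So $f=\sigma(1\to G)$ has the following property: for every $g\in\Ar(\tG)$, the greatest lower bound $f\wedge g$ exists, and $f\wedge g\nl g$. Write $f=(A\to B)$.

Let $C\le\tG$ be join-irreducible, with maximal subgroup $C_*$. Any $h$ with $h\nl(C_*\to C)$ has target $C$. Taking $h=f\wedge(C_*\to C)$ shows that $C$ is subconjugate to $B$. Now let $C$ be any nontrivial cyclic subgroup. For each nontrivial Sylow subgroup $P$ of $C$, the arrow $(1\to P)$ lies below both $f$ and $(1\to C)$. Hence $f\wedge(1\to C)=(1\to C)$, and $C$ is subconjugate to $B$. Theorem \ref{thm:classical}(1) gives $B=\tG$.

There are $|\Fr(G)|-1$ arrows below $(1\to G)$. There are at most $|\Fr(\tG)|-1$ arrows above $(A\to\tG)$, with equality only if $A=1$. Thus $|\Fr(G)|\le|\Fr(\tG)|$. The opposite inequality holds by symmetry, so $A=1$.
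\end{proof}

From now on we use the same symbol for a subgroup and for its conjugacy class.

\begin{prop}\label{prop:delta}
Let $\sigma$ be a reversal from $G$ to $\tG$. There are anti-isomorphisms $\delta,\eps\colon\Fr(G)\to\Fr(\tG)$ such that $\sigma(A\to B)$ has source $\delta B$ and target $\eps A$. They have the following properties.
\begin{enumerate}
\item The maps $\delta$ and $\eps$ restrict to the same bijection from the normal subgroups of $G$ to those of $\tG$.
\item A subgroup $H$ is join-irreducible if and only if $\delta H$ is meet-irreducible.
\item The posets $\Sub(H)/N_G(H)$ and $\Ov(\delta H)/N_{\tG}(\delta H)$ are anti-isomorphic.
\item If $H$ has prime power order, then all maximal chains in $\Ov(\delta H)$ have the same length.
\end{enumerate}
\end{prop}

\begin{proof}
The arrows below $(1\to G)$ are the $(1\to H)$, and those above it are the $(K\to G)$. By Lemma \ref{lem:long} we obtain anti-isomorphisms by setting
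\[
\sigma(1\to H)=(\delta H\to\tG),\qquad\sigma(K\to G)=(1\to\eps K),\qquad\delta1=\tG,\qquad\eps G=1.
\]
The meet and join of $(A\to B)$ with $(1\to G)$ are $(1\to B)$ and $(A\to G)$. This identifies the source and target of $\sigma(A\to B)$. Note that for $\sigma^{-1}$ the roles of $\delta$ and $\eps$ are played by $\eps^{-1}$ and $\delta^{-1}$, respectively.

(1) Let $1<N<G$ be normal. Then $(1\to N)\not\nl(N\to G)$, so $(1\to\eps N)\not\nl(\delta N\to\tG)$. Hence $\eps N$ lies in the core of $\delta N$. Both $\eps N$ and $\delta N$ have height $\coht N$, so they are equal and normal. The same argument applies to $\sigma^{-1}$.

(2) Put $I(g)=\{h:h\nl g\}$. This set determines $g$, which is its greatest element. If $C$ is join-irreducible with maximal subgroup $C_*$, then $I(C_*\to C)$ consists of all arrows with target $C$. Given any $g=(A\to B)$, choose $C\le B$ minimal subject to $C\not\le A$. Then $C$ is join-irreducible and $I(C_*\to C)\subseteq I(g)$. So the arrows $(C_*\to C)$ are exactly those $g$ for which $I(g)$ is minimal under inclusion. The order-dual argument shows that $\{h:g\nl h\}$ is minimal exactly when $g=(K\to K^*)$, with $K$ meet-irreducible and $K^*$ its cover. Hence $\sigma$ maps the first family of arrows onto the second.

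(3) Under $\preceq$, the arrows with target $H$ form the poset $\Sub(H)/N_G(H)$ without its top. The arrows with source $\delta H$ form $\Ov(\delta H)/N_{\tG}(\delta H)$ without its bottom. The reversal maps one set onto the other.

(4) A subgroup $A$ is maximal in $B$ if and only if $(A\to B)$ is maximal among the arrows with its target, and also if and only if it is minimal among the arrows with its source. So reversals preserve such arrows. Suppose $\delta H\le A<B\le\tG$ with $A$ maximal in $B$. Then $\sigma^{-1}(A\to B)$ exhibits $\eps^{-1}B$ as a maximal subgroup of $\delta^{-1}A$, which has prime power order. Therefore
\[
\coht A=\hgt\delta^{-1}A=\hgt\eps^{-1}B+1=\coht B+1.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:rules}
We use the following consequences without comment. The maps $\delta$ and $\eps$ interchange maximal with minimal subgroups, and cores with normal closures. If $N$ is normal, then $HN$ and $H\cap N$ are the join and meet of $H$ and $N$ in $\Fr(G)$, so
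\[
\delta(HN)=\delta H\cap\delta N\quad\text{and}\quad\delta(H\cap N)=\delta H\cdot\delta N.
\]
Finally, $\Fr(G/N)$ is anti-isomorphic to $\Sub(\delta N)/\tG$.
\end{rem}

\section{The structure of groups with a reversal}\label{sec:structure}

Throughout this section $\sigma$ is a reversal from $G$ to $\tG$, and $\delta,\eps$ are as in Proposition \ref{prop:delta}.

\subsection{Supersolvability}

The two posets in Proposition \ref{prop:delta}(3) arise in different ways, since $N_{\tG}(\delta H)$ is itself an element of the lattice on which it acts. The next lemma exploits this.

\begin{lemma}\label{lem:two}
If $P$ is a noncyclic $2$-subgroup of $G$, then $N_G(P)$ acts reducibly on the Frattini quotient $P/\Phi(P)$.
\end{lemma}

\begin{proof}
Put $K=\delta P$ and $X=N_{\tG}(K)$. By Proposition \ref{prop:delta}(2), $K$ has at least two covers. We claim that $X$ normalizes one of them, say $K_1$. This is clear if $X=K$. Otherwise $X/K$ is supersolvable by Proposition \ref{prop:delta}(4) and Theorem \ref{thm:classical}(3), so it has a normal subgroup $K_1/K$ of prime order. It follows that there are at least two $X$-orbits of covers. Moreover, for any cover $K_2$, the orbits of $K_1$ and $K_2$ have a least upper bound in $\Ov(K)/X$, namely the orbit of $\gen{K_1,K_2}$.

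Identify the maximal subgroups of $P$ with the nonzero vectors of $W=\Hom(P,\Z/2)$, a space of dimension at least $2$. By Proposition \ref{prop:delta}(3), $N_G(P)$ has at least two orbits on $W\setminus\{0\}$, and one of them, $O$, has a greatest lower bound in $\Sub(P)/N_G(P)$ with each other orbit $O'$. This bound is represented by a subgroup of index at least $4$. It lies above all the subgroups $\ker\alpha\cap\ker\beta$ with $\alpha\in O$ and $\beta\in O'$, which have index $4$. These subgroups therefore form a single orbit, and so do the triples $\{\alpha,\beta,\alpha+\beta\}$. Consequently,
\begin{equation}\label{eq:sum}
\text{for each orbit $O'\ne O$ in $W\setminus\{0\}$, the set $O+O'$ lies in a single orbit.}
\end{equation}

Suppose that $W$ is irreducible. Fix $O'\ne O$, and let $O''$ be the orbit containing $O+O'$. If $O''=O$, then $O$ is invariant under translation by the span of $O'$, which is $W$. This is impossible since $0\notin O$. So \eqref{eq:sum} applies to $O''$, and the identity $\alpha+(\alpha+\beta)=\beta$ gives $O+O''\subseteq O'$. Thus $O'$ is invariant under translation by the span of $O+O$. Irreducibility forces $|O|\ge2$, so this span is nonzero and hence equals $W$. This is again impossible. So $W$, and with it the dual space $P/\Phi(P)$, is reducible.
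\end{proof}

\begin{prop}\label{prop:supersolvable}
The groups $G$ and $\tG$ are supersolvable.
\end{prop}

\begin{proof}
Suppose that an element $h\in G$ of odd order normalizes but does not centralize a $2$-subgroup $P$, and take $P$ minimal for this $h$. By coprime action, $h$ acts nontrivially and completely reducibly on $P/\Phi(P)$. By minimality it acts trivially on every proper invariant subspace. So $P/\Phi(P)$ is irreducible of dimension at least $2$, contrary to Lemma \ref{lem:two}. Hence $G$ is solvable by Theorem \ref{thm:classical}(2).

Let $M$, $C$, and $V$ be as in Remark \ref{rem:primitive}. Then $\delta C=\delta(M\cap V)=\delta M\cdot\delta V$, and $\delta M$ has prime order. So no subgroup lies strictly between $\delta V$ and $\delta C$, and hence none lies strictly between $C$ and $V$. Thus $|G:M|=|V:C|$ is prime, and Theorem \ref{thm:classical}(3) applies.
\end{proof}

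\subsection{Splitting off a coprime factor}

We first describe the maximal and minimal subgroups that are not normal.

\begin{lemma}\label{lem:pq}
The following hold in both $G$ and $\tG$.
\begin{enumerate}
\item The quotient by the core of a non-normal maximal subgroup is non-Abelian of order a product of two primes.
\item The normal closure of a non-normal minimal subgroup $Y$ has order a product of two primes. Its minimal subgroups are the conjugates of $Y$ and one further subgroup, which is normal in the whole group.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) for either group follows from (1) for the other by Remark \ref{rem:rules}. So it suffices to prove (1) for $G$. Let $M$ be a non-normal maximal subgroup, with $C$ and $V$ as in Remark \ref{rem:primitive}. Put $X=\delta M$, $D=\delta C$, and $W=\delta V$. Then $X$ is non-normal of prime order $s$, and its normal closure is $D=W\rtimes X$. Since $G/V$ is cyclic and nontrivial, all subgroups of $W$ are normal in $\tG$, and $\Sub(W)\cong\Sub(G/V)^\op$. So $W$ is cyclic and nontrivial by Theorem \ref{thm:classical}(4).

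We claim that $W$ has a minimal subgroup $Z$ such that $ZX$ contains a $\tG$-conjugate of $X$ other than $X$. If $X$ acts nontrivially on a Sylow subgroup of $W$ of order prime to $s$, then it acts nontrivially on the minimal subgroup $Z$ of that Sylow subgroup, and the claim holds. Otherwise $D$ is nilpotent and generated by elements of order $s$, so it is an $s$-group. Let $Z$ be the minimal subgroup of $W$. All elements of order $s$ in $C_D(X)=C_W(X)\times X$ lie in $ZX$. If $C_D(X)=D$, then $ZX$ contains every conjugate of $X$. If not, choose $g\in N_D(C_D(X))\setminus C_D(X)$. Then $X^g\le ZX$, and $X^g\ne X$ because $N_D(X)=C_D(X)$. This proves the claim.

The claim says that $(1\to X)\nl(X\to ZX)$. The maximal subgroup $\eps^{-1}X$ has core $\eps^{-1}D=C$, so it is conjugate to $M$. Applying $\sigma^{-1}$ gives $(T\to M)\nl(M\to G)$, where $T=\eps^{-1}(ZX)$ contains $C$. Thus $T$ lies in two distinct conjugates of $M$, and so $T=C$. It follows that $ZX=D$ and $W=Z$. Hence $G/V$ has prime order.
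\end{proof}

Let $q$ be the least prime dividing $|G|$. Write $G=N\rtimes S$, with $S$ a Sylow $q$-subgroup, and put
\[
R=\delta N,\qquad Q=\delta S.
\]
By Remark \ref{rem:rules}, $\tG=R\rtimes Q$.

\begin{lemma}\label{lem:sylow}
The subgroup $R$ is a Sylow $r$-subgroup of $\tG$ for some prime $r$, and all its minimal subgroups are normal in $\tG$.
\end{lemma}

\begin{proof}
The maximal subgroups containing $N$ are normal, so the minimal subgroups of $R$ are normal. If two of them had different orders, their product would correspond to a quotient of $G/N$ of order $q^2$ with exactly two maximal subgroups. There is no such group, so $R$ is an $r$-group.

Suppose that $Q$ has a subgroup $Y$ of order $r$. Let $D$ be its normal closure in $\tG$, and put $C=\delta^{-1}D$. We first show that $D$ contains each minimal subgroup $Z$ of $R$. Assume $Z\not\le D$, and let $U$ be a subgroup of order $r$ in $Z\times Y$ other than $Z$ and $Y$. Then $U\le ZD$, but $U$ lies in neither $D$ nor $R$. The subgroup $V=\delta^{-1}Z$ is normal of index $q$ and does not contain $C$, so $C/(C\cap V)$ is central of order $q$ in $G/(C\cap V)$. The maximal subgroup $\delta^{-1}U$ contains $C\cap V$ but not $C$. It is therefore normal of index $q$, and so contains $N$. This gives $U\le R$, a contradiction.

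In particular $D\ne Y$, so $Y$ is not normal. By Lemma \ref{lem:pq}(2), $R$ has just one minimal subgroup $Z$, and $D=Z\times Y$. So $S\cong G/N$ has just one maximal subgroup and is cyclic. Then the subgroups of $R$ are normal and form a chain, so $R$ is cyclic too.

The subgroup $Y=D\cap Q$ is normalized by $Q$, so it is not normalized by $R$. Hence $R\ne Z$, and $Z\le\Phi(R)$. The noncyclic $r$-group $RD=RY$ has at least three maximal subgroups. Two of them, $R$ and $\Phi(R)D$, are normal in $\tG$, so they fall into at least three $\tG$-classes. Thus $G/(N\cap C)$ has at least three classes of minimal subgroups.

On the other hand, $C$ is the core of the non-normal maximal subgroup $\delta^{-1}Y$, and it lies in the subgroup $\delta^{-1}Z$ of index $q$. By Lemma \ref{lem:pq}(1), $|G:C|=pq$ for a prime $p\ne q$. So $G/(N\cap C)$ has order $p|S|$ and cyclic Sylow subgroups. By Sylow's theorem it has only two classes of minimal subgroups. This contradiction shows that $r\nmid|Q|$.
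\end{proof}

\begin{prop}\label{prop:split}
There are decompositions $G=G_1\times G_2$ and $\tG=\tG_1\times\tG_2$, each into factors of coprime orders, and reversals from $G_i$ to $\tG_i$ for $i=1,2$, such that $G_1$ and $\tG_1$ are either both nontrivial of prime power order or both non-Abelian of order a product of two primes.
\end{prop}

\begin{proof}
It is enough to find such decompositions with $\delta G_1=\tG_2$ and $\delta G_2=\tG_1$. Indeed, $\sigma$ then maps the arrows with target inside $G_1$ onto the arrows with source containing $\tG_2$. With the relation $\nl$, these sets are copies of $\Ar(G_1)$ and $\Ar(\tG/\tG_2)\cong\Ar(\tG_1)$. The same applies to the second factors.

If $S$ is normal, then so is $Q$, and we take $G=S\times N$ and $\tG=R\times Q$.

Suppose that $S$ is not normal. Let $M$ be a maximal subgroup containing $N_G(S)$, and let $C$ be its core. By the Frattini argument, $M$ is not normal and $S\not\le C$. By Lemma \ref{lem:pq}, $G/C$ is non-Abelian of order $pq$ for a prime $p>q$, so $NC$ has index $q$. Put $X=\delta M$, chosen inside $Q$, and let $D=\delta C$ be its normal closure. Then $Z=R\cap D=\delta(NC)$ has order $r$, and $D=Z\rtimes X$. We have $|X|\ne r$ by Lemma \ref{lem:sylow}. As $X$ is not normal in $\tG$, the group $D$ is not cyclic, so $X$ acts nontrivially on $Z$.

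Since $[R,X]\le R\cap D=Z$, coprime action gives $R=Z\,C_R(X)$. If $C_R(X)$ had a minimal subgroup $Z'$, then $Z\times Z'$ would have a minimal subgroup not normalized by $X$, contrary to Lemma \ref{lem:sylow}. So $R=Z$, and therefore $|S|=q$.

Now $Q$ is a non-normal maximal subgroup of $\tG$. Its core $\tC$ meets $D$ in a normal subgroup of $D$ not containing $Z$, so $\tC\cap D=1$. By Lemma \ref{lem:pq}(1), $\tG=D\times\tC$. Hence $G=E\times C$, where $E=\delta^{-1}\tC$ is non-Abelian of order $pq$.

It remains to check coprimality. We know that $q\nmid|C|$. Suppose $Y\le C$ has order $p$, and let $P\le E$ have order $p$. Any third subgroup of order $p$ in $P\times Y$ is non-normal, and its normal closure contains $P\times Y$. This closure meets at least three classes of minimal subgroups, contrary to Lemma \ref{lem:pq}(2). So $|E|$ and $|C|$ are coprime. Every maximal subgroup of $G$ then contains $E$ or $C$, so every minimal subgroup of $D\times\tC$ lies in one of the two factors. Hence $|D|$ and $|\tC|$ are coprime as well.
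\end{proof}

\subsection{Groups of prime power order}

In this subsection $G$ is a $p$-group and $\tG$ is an $r$-group, for primes $p$ and $r$.

\begin{lemma}\label{lem:modular}
Both $G$ and $\tG$ arise from Construction \ref{const:L}.
\end{lemma}

\begin{proof}
We verify the hypothesis of Theorem \ref{thm:classical}(5) for $G$. If it fails, choose $K$ of largest order such that $Y=N_G(K)/K$ contains noncommuting elements $x,y$ of order $p$. Let $z$ be central of order $p$ in $Y$. By the choice of $K$, the group $\bar Y=Y/\gen z$ satisfies that hypothesis, so its subgroups permute.

Let $g,t\in Y$ with $t$ of order $p$, and put $u=[g,t]$. We claim that
\begin{equation}\label{eq:comm}
u\in\gen{g^p,z}\quad\text{and}\quad t\text{ centralizes }\gen{g^p,z}.
\end{equation}
The subgroup $\gen{\bar g}$ has index at most $p$ in the group $\gen{\bar g}\gen{\bar t}$. So $t$ normalizes the Abelian group $\gen{g,z}$, and it acts trivially on the quotient by $\gen{g^p,z}$, which has order at most $p$. This proves the first assertion. As $(g^p)^t=g^pu^p$, the second amounts to $u^p=1$.

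The element $u=(t^{-1})^gt$ is a product of two elements of order $p$ whose commutator lies in $\gen z$. For odd $p$ this gives $u^p=1$. For $p=2$ it gives $u^2\in\gen z$ and $u^t=u^{-1}$. Suppose $u^2=z$, and write $u=g^{2k}z^l$. Then $uz=u^t=(gu)^{2k}z^l=uz^k$, so $k$ is odd. Hence $\bar g$ has order $4$ and is inverted by $\bar t$. So $\bar Y$ contains a dihedral group of order $8$, which is impossible. This proves \eqref{eq:comm}.

Applying \eqref{eq:comm} with $t=x$ and with $t=y$ shows that $y$ commutes with $[x,g]$ for all $g\in Y$. Thus $y$ commutes with no conjugate $x^g=x[x,g]$ of $x$. In particular, the preimages $K_1$ and $K_2$ of $\gen x$ and $\gen y$ are covers of $K$ in different $N_G(K)$-orbits.

By Proposition \ref{prop:delta}(3) for $\sigma^{-1}$, these covers correspond to different orbits of maximal subgroups of the $r$-group $\eps K$. Two distinct maximal subgroups of $\eps K$ meet in a subgroup of index $r^2$. Translating back, some subgroup containing $K$ with index $p^2$ contains $N_G(K)$-conjugates of both $K_1$ and $K_2$. So conjugates of $x$ and $y$ generate a group of order $p^2$, and hence commute. This is a contradiction.

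Finally, suppose $G=Q_8\times E$. Then $E$ is meet-irreducible, so $\eps E$ is cyclic of prime power order, by Proposition \ref{prop:delta}(2) for $\sigma^{-1}$. This would make $\Fr(Q_8)$ a chain, which it is not. Lemma \ref{lem:model}(3) completes the proof.
\end{proof}

The next lemma concerns Construction \ref{const:L} alone.

\begin{lemma}\label{lem:torsion}
Let $L=\gen{u_1}\oplus\dots\oplus\gen{u_d}$ with $d\ge2$, where $u_i$ has order $p^{e_i}$ and $e=e_1\ge\dots\ge e_d$. Suppose that every subgroup of $L[p^n]$ is normal in $L_\lambda$. If $n\ge e_2$, then $L_\lambda$ is Abelian. If $n<e_2$, then $\lambda(L[p^n])=0$.
\end{lemma}

\begin{proof}
If $w\in L[p^n]$, then $\lambda(w)u_1\in\gen w$ by Lemma \ref{lem:model}(2). If also $\gen w\cap\gen{u_1}=0$, then $\lambda(w)=0$. This applies to all $w\in\gen{u_i}[p^n]$ with $i\ge2$. It also applies to $w=p^{e-k}u_1+p^{e_2-k}u_2$, where $k=\min(n,e_2)$, and so $\lambda(p^{e-k}u_1)=0$.

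For $n<e_2$ this proves $\lambda(L[p^n])=0$. For $n\ge e_2$ it shows that $p^{e_2}$ divides $\lambda(u_1)$ and that $\lambda(u_i)=0$ for $i\ge2$. Then the bilinear expression $v*w-w*v=\lambda(v)w-\lambda(w)v$ vanishes on all pairs $(u_i,u_j)$.
\end{proof}

\begin{prop}\label{prop:pgroups}
The group $G$ is basic. Either $\tG\cong G$, or $G$ and $\tG$ are cyclic of the same composition length.
\end{prop}

\begin{proof}
Write $G=L_\lambda$ and $\tG=\tL_{\tilde\lambda}$. The join-irreducible subgroups of $G$ of height at most $k$ generate $L[p^k]$. The meet-irreducible subgroups of $\tG$ of coheight at most $k$ are the kernels of the nontrivial homomorphisms $\tL\to\Z/r^k$, and they intersect in $r^k\tL$. So Proposition \ref{prop:delta}(1) and (2), applied to $\sigma$ and $\sigma^{-1}$, give
\begin{equation}\label{eq:omega}
\delta(L[p^k])=r^k\tL,\qquad\delta(p^kL)=\tL[r^k].
\end{equation}
Comparing heights with coheights shows that $L$ and $\tL$ have the same type $e=e_1\ge\dots\ge e_d$. If $d=1$, both groups are cyclic and we are done.

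Let $d\ge2$. The $(p^d-1)/(p-1)$ maximal subgroups of $G$ are normal, so they correspond bijectively to the $(r^d-1)/(r-1)$ minimal subgroups of $\tG$. Hence $r=p$ and $\tL\cong L$. If all subgroups of $G$ are normal, the same holds in $\tG$, and both groups are Abelian by Lemma \ref{lem:torsion}. They have equally many elements of each order by Lemma \ref{lem:model}(1), so they are isomorphic. We may thus assume that both groups have non-normal subgroups.

\emph{Step 1: a normal form.} Let $\omega(G)$ be the largest $k$ such that all subgroups of $L[p^k]$ are normal. Let $\nu(G)$ be the largest $k$ such that all subgroups containing $p^kL$ are normal. Put $n=\omega(G)$. By Lemma \ref{lem:torsion}, $n<e_2$ and $\lambda(L[p^n])=0$. Since $p^{e-n}L\subseteq L[p^n]$, all values of $\lambda$ are divisible by $p^n$, so $\omega(G)\le\nu(G)$ by Lemma \ref{lem:model}(2). The same holds for $\tG$, and \eqref{eq:omega} yields
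\[
\omega(G)\le\nu(G)=\omega(\tG)\le\nu(\tG)=\omega(G).
\]
All four numbers therefore equal $n$. In particular, some value of $\lambda$ is not divisible by $p^{n+1}$.

Choose a basis $u_1,\dots,u_d$ as in Lemma \ref{lem:torsion}. Because $\lambda(L[p^n])=0$, we can write $\lambda(u_i)=p^nc_i$ with $p^{e-e_i}\mid c_i$. Some $c_i$ is prime to $p$, and for this index $e_i=e$. After reordering and rescaling we have $c_1=1$. Replacing $u_i$ by $u_i-c_iu_1$ for $i\ge2$, we obtain
\[
L=\gen u\oplus A,\qquad |\gen u|=p^e,\qquad\lambda(u)=p^n,\qquad\lambda(A)=0.
\]
As $n<e$, the condition on the values of $\lambda$ gives $n\ge1$, and $n\ge2$ if $p=2$. There is a decomposition $\tL=\gen{\tilde u}\oplus\tA$ with the same properties, so $\tG\cong G$.

\emph{Step 2: $e_2=e$.} The subgroup $\tA$ is normal and meet-irreducible of coheight $e$. So $\delta^{-1}\tA=\gen w$ is a normal cyclic subgroup of order $p^e$. If $e_2<e$, then $w=cu+a$ with $p\nmid c$ and $a\in A$, and $\gen w\cap A=0$. Normality gives $p^nA=\lambda(w)A\subseteq\gen w\cap A=0$, contrary to $n<e_2$.

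\emph{Step 3: $p^nA$ is cyclic.} The normal closure of $\gen u$ is $D=\gen u\oplus p^nA$. The subgroup $K=\delta\gen u$ is meet-irreducible, so $\tL/K$ is cyclic. The subgroup $K\cap\tA$ is normal because $\tilde\lambda$ vanishes on it, so it lies in the core $\delta D$ of $K$. Since $\tL/(K\cap\tA)$ embeds in $\tL/K\oplus\tL/\tA$, the group $\tL/\delta D$ has rank at most $2$. By \eqref{eq:omega},
\[
\hgt(D\cap L[p])=\coht(\delta D+p\tL)\le2.
\]
So $D$ has rank at most $2$, and $p^nA$ is cyclic.

By Steps 2 and 3, $A\cong\Z/p^e\oplus E$ with $p^nE=0$. Example \ref{ex:split} now gives $G\cong M(p,e,n)\times E$.
\end{proof}

\section{Self-duality}\label{sec:duality}

We now show that each group left standing has a duality of the required kind. Call an order-reversing involution of $\Sub(G)$ \emph{compatible} if it satisfies condition (4) of Theorem \ref{thm:main}. It need not commute with conjugation.

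\begin{prop}\label{prop:construct}
A direct product of basic groups of pairwise coprime orders has a compatible involution.
\end{prop}

\begin{proof}
The subgroup lattice of a coprime product is the product of the subgroup lattices, and conjugation acts factor by factor. So we may assume that $G$ is basic.

If $G$ is Abelian, take annihilators under a symmetric perfect pairing $G\times G\to\mathbb Q/\Z$. If $G$ is non-Abelian of order $pq$, exchange $1$ with $G$ and fix all other subgroups.

Let $G=M(p,e,n)\times E$. By Example \ref{ex:split}, $G=L_\lambda$ with $L=(\Z/p^e)^2\oplus E$ and $\lambda(x_1,x_2,z)=p^nx_1$. Consider the group $B$ of automorphisms
\[
b_{\alpha,\beta,\gamma}(x_1,x_2,z)=(\alpha x_1,\ \gamma x_1+\beta x_2,\ z),\qquad\alpha\equiv\beta\equiv1,\quad\gamma\equiv0\pmod{p^n}.
\]
Since $p^nE=0$, the maps in Lemma \ref{lem:model}(2) are the elements of $B$ with $\beta=1$, and $b_{\beta,\beta,0}$ is multiplication by the scalar $\beta$. Unit scalars fix every subgroup. So $B$ induces the same permutations of $\Sub(G)$ as conjugation does.

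Choose a symmetric perfect pairing $(-,-)_E$ on $E$, and define one on $L$ by
\[
\bigl((x_1,x_2,z),(x_1',x_2',z')\bigr)=\frac{x_1x_2'+x_2x_1'}{p^e}+(z,z')_E\in\mathbb Q/\Z.
\]
Then $U\mapsto U^\perp$ is an order-reversing involution of $\Sub(L)=\Sub(G)$. The adjoint of $b=b_{\alpha,\beta,\gamma}$ is $b^*=b_{\beta,\alpha,\gamma}$, which again lies in $B$. As $(bU)^\perp=(b^*)^{-1}U^\perp$, the involution is compatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). Given (2), Proposition \ref{prop:reversal} provides a reversal. Propositions \ref{prop:split} and \ref{prop:pgroups} then give (3) by induction on $|G|$. Proposition \ref{prop:construct} shows that (3) implies (4).

Assume (4), and let $\Gamma$ be the group of permutations of $\Sub(G)$ induced by conjugation. By \cite[Theorem 4.21]{FOOQW}, formula \eqref{eq:phi} defines an order-reversing involution on the transfer systems of the abstract lattice $\Sub(G)$, where no conjugation axiom is imposed. The $G$-transfer systems are the $\Gamma$-invariant ones. If $\cR$ is $\Gamma$-invariant, then so is ${}^\boxslash\cR$, and $\phi(\cR)$ is invariant under $\nabla\Gamma\nabla^{-1}=\Gamma$. Thus $\phi$ restricts to an order-reversing involution of $\Tr(G)$, which proves (1).
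\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The same induction with Propositions \ref{prop:split} and \ref{prop:pgroups} decomposes $G$ and $\tG$ into coprime basic factors that are paired as stated. A basic group has no nontrivial coprime decomposition, so the factors of $G$ found in this way are the $G_i$. This proves necessity.

For sufficiency, since $\Tr(G)$ is self-dual, we need only show $\Tr(\tG)\cong\Tr(G)$. By Proposition \ref{prop:irr} it is enough to match the relations $\nl$. Extend the definitions of arrows, $\preceq$, and $\nl$ by allowing pairs with $A=B$. In a coprime product, such an arrow is a tuple of arrows of the factors. The relation $f\nl g$ holds exactly when $f_i\preceq g_i$ for all $i$ and $f_i\nl g_i$ for some $i$. So it suffices to match these data factor by factor.

For a cyclic group of prime power order they depend only on the composition length. Let $H$ be non-Abelian of order $pq$ with $p>q$. An arrow of $H$ is determined by its source and target in the four-element poset $\Fr(H)$, and $\preceq$ compares sources and targets separately. Given $(A\to B)\preceq(C\to D)$, the relation $\nl$ holds exactly when $B$ is not subconjugate to $C$, or when the two arrows are $(1\to C_q)$ and $(C_q\to H)$. This description does not depend on $p$ or $q$.
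\end{proof}

\end{document}
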